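\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Sequentiality hypothesis}
\numberwithin{equation}{section}
\newcommand{\er}{\operatorname{er}}
\newcommand{\w}{\mathsf w}
\newcommand{\GA}{\operatorname{MinGA}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\Pc}{\mathrm P}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\AM}{\textup{\textsc{AM2CVP}}}

\title{The Parallel Time of Tree Edge Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
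Giliberti, Hajiaghayi, and Yun recently proved that edge ranking is $\Pc$-complete on trees of diameter six, and that additive error $r$ is $\Pc$-hard to achieve at diameter $6r+6$. We find the exact diameter at which hardness begins and, under a sequentiality hypothesis, the exact exponent of the parallel time.

For every fixed $r\ge0$, additive error $r$ is $\Pc$-hard at diameter $4r+6$ and is in $\NC$ at diameter $4r+5$. With polynomial work, it can be achieved in time $O(n^{1/(r+1)}\log^2n)$ on all trees and in time $O(n^{1/(r+2)}\log^2n)$ on trees of bounded diameter. Neither exponent can be lowered unless all circuits of small width can be evaluated with a polynomial parallel speedup. In particular, under this hypothesis no parallel algorithm beats the sequential linear-time algorithm by a polynomial factor. The main ingredient is a reduction of nearly linear size from narrow circuits. It also shows that trees of polylogarithmic degree capture the class $\SC$.
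\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an \emph{edge ranking} of a tree $T$, each edge gets a positive integer rank, and any two edges of the same rank have an edge of larger rank between them. The least possible maximum rank is denoted by $\er(T)$. A ranking has \emph{additive error} $r$ if its maximum rank is at most $\er(T)+r$. The problem was studied by Iyer, Ratliff, and Vijayan~\cite{IRV91}, and it is equivalent to searching a tree with edge queries~\cite{OP06,D08}. De~la~Torre, Greenlaw, and Sch\"affer~\cite{TGS95} solved it in polynomial time, and Lam and Yue~\cite{LY01} in linear time.

Whether the problem is in $\NC$ was open~\cite[Problem~B.1.2]{GHR95} until Giliberti, Hajiaghayi, and Yun~\cite{GHY26} proved it $\Pc$-complete on trees of diameter six. They also proved that additive error $r$ is $\Pc$-hard at diameter $6r+6$, and gave an $\NC$ algorithm with additive error $\log n/\log\log n$.

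These results leave open how much time parallelism can save. The reduction of~\cite{GHY26} turns $m$ gates into $O(m^3)$ vertices, so it gives no evidence against an exact algorithm running in time $n^{1/3}$. In the other direction, their algorithm needs superpolynomial work to reach any constant error.

Lower bounds on an exponent call for a quantitative form of $\Pc\ne\NC$. A \emph{layered circuit of width $\ell$ and depth $m$} has layers $0,\ldots,m$ of $\ell$ gates each. Layer $0$ holds given bits, and every other gate is a Boolean function of at most two gates of the preceding layer. One gate of layer $m$ is the output.

\begin{hypothesis}
There is no $\delta>0$ for which layered circuits of width $\ell$ and depth $m$ can be evaluated in parallel time $O(m^{1-\delta}\ell^{O(1)})$ with polynomial work.
\end{hypothesis}

If the hypothesis failed, every long computation with small memory would have a polynomial speedup. This includes repeated modular squaring, on whose presumed sequentiality the time-lock puzzles of Rivest, Shamir, and Wagner~\cite{RSW96} rest. Our main result is the following classification.

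\begin{theorem}\label{thm:main}
Fix an integer $r\ge0$, and consider the task of ranking an $n$-vertex tree with additive error $r$ on a deterministic CRCW PRAM with polynomial work.
\begin{enumerate}[label=(\alph*),nosep]
\item On arbitrary trees, time $O(n^{1/(r+1)}\log^2n)$ suffices.
\item On trees of diameter at most $D$, for any fixed $D\ge4r+6$, the task is $\Pc$-hard, and time $O(n^{1/(r+2)}\log^2n)$ suffices.
\item On trees of diameter at most $4r+5$, time $O(\log^2n)$ suffices.
\end{enumerate}
Under the sequentiality hypothesis, neither of the exponents $1/(r+1)$ and $1/(r+2)$ can be replaced by a smaller constant.
\end{theorem}

Only the last sentence uses the hypothesis. Table~\ref{tab:comparison} compares the results with those of~\cite{GHY26}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
 & From \cite{GHY26} & This paper & Optimal if\\
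\midrule
Diameter making error $r$ $\Pc$-hard & $6r+6$ & $4r+6$ & $\Pc\ne\NC$\\
Hardness exponent, all trees & $1/(3r+3)$ & $1/(r+1)$ & (matched by an algorithm)\\
Hardness exponent, bounded diameter & $1/(3r+3)$ & $1/(r+2)$ & (matched by an algorithm)\\
Additive error in $\NC$ & $\frac{\log n}{\log\log n}$ & $\frac{\varepsilon\log n}{\log\log n}$ & $\Pc\not\subseteq\bigcap_{\eta>0}\mathrm{DSPACE}(n^\eta)$\\
\bottomrule
\end{tabular}
\caption{The hardness exponents are those that the reductions give for additive error $r$ under the sequentiality hypothesis. The constant $\varepsilon>0$ is arbitrary.}
\label{tab:comparison}
\end{table}

\paragraph{Hardness results.}
The lower bounds come from two reductions. The first has nearly linear size when the circuit is narrow.

\begin{theorem}\label{thm:linear}
Given a layered circuit of width $\ell$ and depth $m$, and integers $t\ge2$ and $d\ge1$ with $t^d\ge m$, one can construct in space $O(d\log(t\ell))$ a tree $T$ and an integer $K$ such that $\er(T)\le K$ if and only if the circuit outputs $1$. The tree has $O(d(14t\ell^2)^{d+1})$ vertices and maximum degree $O(dt\ell^2)$.

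In particular, for every fixed $d$ there is a logspace reduction producing $O(m^{1+1/d}\ell^{2d+2})$ vertices.
\end{theorem}

The second starts from the $\Pc$-complete circuit value problem \AM{} (see Section~\ref{sec:tools}). It gives gap $r+1$ with both the diameter and the size required by Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:gap}
Fix $r\ge0$. From an $m$-node instance of \AM{}, one can construct in $\NC^1$ an integer $K'$ and a tree $T$ with $O(m^{r+2})$ vertices and diameter at most $4r+6$, such that $\er(T)\le K'$ if the circuit outputs $1$, and $\er(T)\ge K'+r+1$ otherwise.
\end{theorem}

The exact parallel algorithm of~\cite{TGS95} depends exponentially on the maximum degree. Theorem~\ref{thm:linear} gives evidence that this dependence cannot be made polynomial. Recall that $\SC$ consists of the problems solvable in polynomial time and polylogarithmic space simultaneously.

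\begin{corollary}\label{cor:sc}
Let $\mathrm{ER}_k$ be the problem of deciding $\er(T)\le K$ on $n$-vertex trees of maximum degree $O(\log^kn)$. Each $\mathrm{ER}_k$ is in $\SC$, and each problem in $\SC$ reduces in logspace to some $\mathrm{ER}_k$. Hence all the problems $\mathrm{ER}_k$ are in $\NC$ if and only if $\SC\subseteq\NC$.
\end{corollary}

\paragraph{Algorithmic results.}
Our algorithms also allow the error and the diameter to grow with $n$.

\begin{theorem}\label{thm:alg}
Given $r\ge0$ and an $n$-vertex tree of diameter $D$, a ranking with additive error $r$ can be computed with polynomial work in each of the following times:
\begin{enumerate}[label=(\alph*),nosep]
\item $O((r+1)\,n^{1/(r+1)}\log^2n)$;
\item $O((D+r+1)\,n^{1/(r+2)}\log^2n)$;
\item $O((r+1)\log^2n)$, provided that $D\le4r+5$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nc}
For every $\varepsilon>0$, additive error $\varepsilon\log n/\log\log n$ is achievable in $\NC$. If additive error $o(\log n/\log\log n)$ is achievable in $\NC$, then $\Pc\subseteq\mathrm{DSPACE}(n^\eta)$ for every $\eta>0$.
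\end{corollary}

Appendix~\ref{sec:related} describes other related work.

\section{Technical overview}

A rooted tree is summarized by one integer, its critical weight. At each vertex, the branches below it compete for disjoint sets of bit positions, and each branch must receive at least its own weight. All our arguments take place in this allocation problem.

\subsection{Reductions}

The reduction of~\cite{GHY26} evaluates a circuit at a single vertex. Every gate occupies new bit positions, and a bit at position $p$ costs about $p$ vertices. To reach nearly linear size, we must reuse positions. We therefore compute along a path, and treat the weight of the part built so far as a register holding a stack of bits.

The obstacle is that every step acts monotonically on the register. Suppose that an intermediate value $y$ is stored above a result $z$. We cannot discard $y$ and keep $z$, because $(y,z)\mapsto z$ is not monotone in the lexicographic order. However, $(y,z)\mapsto y+z$ is monotone. After applying it, we compute $1-y$ from scratch and test whether $(y+z)+(1-y)\ge2$. This recovers $z$ and frees the space of $y$. It is a monotone counterpart of Bennett's uncomputation~\cite{B89}, and as in his work a recursion of constant depth keeps both the time overhead and the space small.

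For bounded diameter, we refine the rooted product used in~\cite{GHY26}. Its lowest layer consists of stars. We replace each star by a padded copy of the previous hard instance, so that a unit of gap costs two levels and a factor $O(m)$ in size.

\subsection{Algorithms}

As in~\cite{GHY26}, we cut the tree at size thresholds and lose one rank at each threshold. Their algorithm spends work exponential in $d$ at a vertex where $d$ large branches meet. We handle such a vertex in time $O((d+1)\log^2n)$ with polynomial work. We explore many prefixes of the optimal weight at once. A prefix can be followed by a zero only if it has an obvious completion, and these completions give an upper bound that eliminates all but quadratically many prefixes.

For diameter $4r+5$, we show that the result of any merge can be rounded in $\NC$, within a factor of two, to a number whose $1$-bits are consecutive. Such numbers can be merged exactly in $\NC$. Thus only every second level of the tree loses a rank.

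\section{Preliminaries}

Logarithms are binary, and the height of a rooted tree is counted in edges. Bit \emph{position} $p\ge0$ has value $2^p$. Two nonnegative integers are \emph{disjoint} if no position is $1$ in both.

\subsection{Weights and allocations}

In a ranked rooted tree, a rank is \emph{visible} if it appears on an edge with no larger rank between that edge and the root. The maximum rank is always visible. The \emph{visible weight} is the sum of $2^{a-1}$ over the visible ranks $a$. Its minimum over all rankings is the \emph{(critical) weight} $\w(T)$. We write $T_v$ for the subtree at $v$. A \emph{branch} is a rooted tree whose root has one child.

Let $Q=(q_1,\ldots,q_d)$ be a list of positive integers, called \emph{requirements}. An \emph{allocation} consists of pairwise disjoint \emph{shares} $x_i\ge q_i$, and $\GA(Q)$ is the least total $\sum_ix_i$ of an allocation. It is $0$ for the empty list. Clearly $\GA$ is monotone in each requirement, $\GA(2^kQ)\le2^k\GA(Q)$, and $\GA(Q)\ge\sum_iq_i$, with equality for disjoint requirements.

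The following recurrence underlies the sequential algorithms~\cite{TGS95,LY01,OP06}. We use the formulation in~\cite[Section~3.1]{GHY26}.

\begin{proposition}\label{prop:rec}
For a rooted tree $T$, we have $\er(T)\le K$ if and only if $\w(T)<2^K$. For every vertex $v$,
\[
 \w(T_v)=\GA\bigl(\w(T_c)+1: c\text{ is a child of }v\bigr).
\]
\end{proposition}

In particular, adding an edge above the root increases the weight by one. A star with $a$ leaves, rooted at its center, has weight $2^a-1$. The next lemma is an economical version of~\cite[Lemma~4.5]{GHY26}.

\begin{lemma}\label{lem:gadget}
If $0<q<2^L$ has $k$ nonzero bits, there is a branch $B_q$ of weight $q$ with height at most three and $O(kL)$ vertices.
\end{lemma}
\begin{proof}
Write $q=2^{a_1}+\cdots+2^{a_k}$ with $a_1>\cdots>a_k$. Take a star with $a_k$ leaves, and join its center $v$ to the centers of stars with $a_1,\ldots,a_{k-1}$ leaves. The leaves at $v$ need total at least $2^{a_k}-1$, and the other branches need $2^{a_1},\ldots,2^{a_{k-1}}$. These bounds can be attained simultaneously, so the weight at $v$ is $q-1$. Add an edge above $v$.
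\end{proof}

To obtain a ranking, it suffices to find consistent allocations, which need not be optimal.

\begin{lemma}\label{lem:cert}
Suppose each nonroot vertex $v$ has an integer $x_v$, and let $s_v$ be the sum of $x_c$ over the children $c$ of $v$. Assume that siblings have disjoint integers and that $x_v>s_v$ for all nonroot $v$. Give the edge above $v$ the rank $p+1$, where $p$ is the highest position at which $x_v$ and $s_v$ differ. This is an edge ranking with visible weight at most $s_{\mathrm{root}}$.
\end{lemma}
\begin{proof}
Identify rank $p+1$ with position $p$. We show by induction that $T_v$ is validly ranked and exposes only $1$-bits of $s_v$. For a child $c$ of $v$, the rank of $vc$ is a $1$-bit of $x_c$ and a $0$-bit of $s_c$, so it conflicts with nothing in $T_c$. It hides all lower ranks, and above it $x_c$ and $s_c$ agree. Hence the branch through $c$ exposes only $1$-bits of $x_c$. By disjointness, different branches do not conflict.
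\end{proof}

\subsection{Tools for the reductions}\label{sec:tools}

\AM{} is the circuit value problem for topologically ordered monotone circuits with alternating AND and OR gates, fan-in two, and fan-out at most two. Its inputs feed OR gates and its output is an OR gate. It is $\Pc$-complete under $\NC^1$ reductions~\cite[Section~6.2]{GHR95}. The usual local replacements (double-rail logic, fan-out trees, and dummy gates) bring any topologically ordered circuit of fan-in two to this form with a linear increase in size.

\begin{lemma}[{\cite[Lemma~4.6 and its proof]{GHY26}}]\label{lem:ghy}
From an $m$-node instance of \AM{} one can construct in $\NC^1$ a list $Q$ of $O(m)$ requirements such that, for $K=18m$, the circuit outputs $1$ if and only if $\GA(Q)<2^K$. Each requirement is below $2^K$ and has $O(1)$ nonzero bits.
\end{lemma}

The \emph{rooted product} $T\odot S$ is obtained by identifying each vertex of $T$ with the root of its own copy of $S$. The $k$-fold product $T^{\odot k}$ has $|T|^k$ vertices.

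\begin{lemma}[{\cite[Lemma~4.12]{GHY26}}]\label{lem:product}
For all rooted trees $T$ and $S$, we have $\er(T\odot S)=\er(T)+\er(S)$.
\end{lemma}

\subsection{Tools for the algorithms}

On inputs of size $N^{O(1)}$ and with polynomial work, a PRAM can add, compare, and sort long integers in time $O(\log N)$. In time $O(\log^2N)$ it can compute any logspace function, and it can find minimum-cost paths in acyclic graphs with $N^{O(1)}$-bit costs~\cite{KR90}.

For a list $Q$ and an integer $x\ge1$, define
\[
 f_Q(x)=\GA(x,Q)+1 .
\]
Note that $f_Q(x)>x$. Suppose we take a branch of weight $x$, identify its root with the roots of the branches $B_q$ for $q\in Q$, and add an edge above this vertex. The result is a branch of weight $f_Q(x)$. Thus compositions of these maps describe paths.

\begin{lemma}[{\cite[Lemma~5.4]{GHY26}}]\label{lem:path}
Given $x\ge1$ and lists $Q_1,\ldots,Q_k$ of powers of two, of total encoding length $N$, the number $f_{Q_k}\circ\cdots\circ f_{Q_1}(x)$ can be computed in time $O(\log^2N)$ with polynomial work.
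\end{lemma}

In~\cite{GHY26} this is stated for a path whose leaf edges have lower bounds on their ranks. A requirement $2^a$ is a leaf edge with lower bound $a+1$. The bottom vertex of the path carries one such edge for each $1$-bit of $x-1$.

\section{A nearly linear reduction to tree edge ranking}

We prove Theorem~\ref{thm:linear} through an intermediate model, in which formulas can name their intermediate values.

\begin{definition}[Majority formulas]
A \emph{majority formula} is a constant $0$ or $1$, a negated variable $\neg y$, or an expression
\[
 \Maj(y:=\varphi_1;\ \varphi_2;\ \varphi_3)
\]
built from three majority formulas. In the last case, $y$ is bound in $\varphi_2$ only, where it may occur at most $16$ times and has the value of $\varphi_1$. The value of the expression is the majority of the three values. The \emph{size} and \emph{depth} of a formula are the number of nodes and the height of its syntax tree.
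\end{definition}

\paragraph{Roadmap.}
Section~\ref{sec:arith} proves four identities for allocations. Section~\ref{sec:compile} uses them to turn a formula of size $L$ and depth $h\ge1$ into a tree with $O(Lh)$ vertices. Section~\ref{sec:formulas} turns narrow circuits into small, shallow formulas.

\subsection{Arithmetic along a path}\label{sec:arith}

We write $1^{\times p}$ for a list of $p$ requirements equal to $1$.

\begin{lemma}\label{lem:arith}
Let $x,y\ge1$ and $p\ge0$ be integers, let $M$ be a power of two, and let $Q$ be a list of requirements.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Scaling.} $\GA(q_1,\ldots,q_d,1^{\times p})+1=2^p\bigl(\GA(\lceil q_1/2^p\rceil,\ldots,\lceil q_d/2^p\rceil)+1\bigr)$.
\item \emph{Locality.} If $f_Q(x)\le M$, then $f_Q(zM+x)=zM+f_Q(x)$ for every integer $z\ge0$.
\item \emph{Reversal.} $f_Q(x)+y\le M$ if and only if $x+f_Q(y)\le M$.
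\item \emph{Reading.} Suppose $\lfloor x/2^p\rfloor\equiv b\pmod 8$ with $b\in\{0,1\}$, and let $0\le\tau<2^p$ be disjoint from $x$. Then
\[
 f_{(3\cdot2^p+\tau)}(x)=x+(3+b)2^p+(1-b)\tau+1 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For the upper bound, multiply an allocation for the rounded list by $2^p$ and give positions $0,\ldots,p-1$ to the $p$ units. Conversely, in an optimal allocation each unit holds a single position. If one of them holds a position at least $p$, then some position below $p$ is held by no unit. Move the unit there, and give its old position to the previous holder of the low position, if there is one. All requirements remain met and the total does not grow. Eventually the units hold exactly the positions below $p$, so the other shares are multiples of $2^p$. This gives the lower bound.

(b) Adding $zM$ to the share of $x$ gives the upper bound. Hence an optimal allocation for $(zM+x,Q)$ has total below $(z+1)M$, and its first share is $zM+x'$ with $x\le x'<M$. Replacing this share by $x'$ gives an allocation for $(x,Q)$.

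(c) By symmetry, it suffices to show that $f_Q(x)+y\le M$ is equivalent to $\GA(x,y,Q)<M$. If the first inequality holds, extend an optimal allocation for $(x,Q)$ by the complementary share $M-1-\GA(x,Q)\ge y$. The converse follows from $\GA(x,Q)+y\le\GA(x,y,Q)$.

(d) If $b=0$, the two requirements are disjoint. If $b=1$, the shares $x$ and $2^{p+2}$ have total $x+4\cdot2^p$. In a cheaper allocation, the second share would be below $2^{p+2}$ and would therefore hold positions $p$ and $p+1$. The first share $x'$ would then have $\lfloor x'/2^p\rfloor$ divisible by $4$, hence at least $\lfloor x/2^p\rfloor+3$. So $x'>x+2\cdot2^p$, and the total would exceed $x+5\cdot2^p$, a contradiction.
\end{proof}

Part (d) uses the mechanism behind the selectors of~\cite{GHY26}: the tail $\tau$ survives exactly when its requirement is not covered by one higher position.

\paragraph{The register.}
We say that a branch \emph{holds} the positive integer $X$ \emph{at scale} $p\ge0$ if its weight is $2^pX$. By scaling, the following \emph{steps} can be performed without knowing $X$.
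\begin{itemize}[leftmargin=*]
\item \emph{Applying $f_Q$.} Extending the branch by the list $(2^pQ,1^{\times p})$ replaces $X$ by $f_Q(X)$. For empty $Q$ this adds $1$, so any fixed positive constant can be added in $O(1)$ steps.
\item \emph{Rounding by $2^k$.} Extending the branch by $1^{\times(p+k)}$ replaces $X$ by $\lceil X/2^k\rceil+1$, at scale $p+k$.
\item \emph{Multiplying by $2^k$.} If $k\le p$, the same branch holds $2^kX$ at scale $p-k$.
\end{itemize}

\paragraph{Digits.}
Let $M=2^{42}$ and $C=2^{40}$; we make no attempt to optimize constants. We write the register in base $M$. A bit $b$ that has been read $k\le16$ times is stored as the digit $c_k(b)$, where
\[
 c_k(0)=C+32(4^k-1),\qquad c_k(1)=C+32(1+4+\cdots+4^k).
\]
Thus $c_0(b)=C+32b$, and all these digits are multiples of $32$ in $[C,C+2^{38})$. For $k\le15$,
\begin{equation}\label{eq:digits}
 \lfloor c_k(b)/2^{2k+5}\rfloor\equiv b\pmod8,\qquad c_{k+1}(b)=c_k(b)+(3+b)2^{2k+5}.
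\end{equation}

Reading drives the two codes of a bit apart. The next lemma lets us form the sum of two bits nevertheless. Its proof performs the reads in the opposite order.

\begin{lemma}[Adding two bits]\label{lem:add}
Let $\mu=M-C+32$. For each $k\le16$ there is a fixed sequence of $O(1)$ steps with the following effect for all $y,z\in\{0,1\}$. If the last two digits of the register are $c_k(y)$ and $c_0(z)$, they are replaced by a single digit $\gamma$, and the other digits are unchanged. We have $\gamma<\mu$, $\gamma=\mu$, or $\gamma>\mu$ according as $y+z$ is $0$, $1$, or $2$.
\end{lemma}
\begin{proof}
Let $g$ apply first $f_{1^{\times5}}$ and then $f_{(3\cdot2^p)}$ for $p=5,7,\ldots,2k+3$. Let $g^*$ apply the same maps in the opposite order. Put $a=C-32$, so that $\mu=M-a$.

By scaling, $f_{1^{\times5}}(x)=32(\lceil x/32\rceil+1)$, which maps $a+b$ to $c_0(b)$. By~\eqref{eq:digits} and reading with $\tau=0$, the map with $p=2j+5$ takes $c_j(b)+j$ to $c_{j+1}(b)+j+1$; the summand $j<32$ does not affect the positions being read. Therefore
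\[
 \alpha:=g(a)=c_k(0)+k,\qquad \beta:=g(a+1)=c_k(1)+k,
\]
and $\alpha<\beta$. We also have $g(1)<\alpha$. Indeed, $f_{1^{\times5}}(1)=64<2^7$, and $x<2^{p+2}$ implies $f_{(3\cdot2^p)}(x)\le x+2^{p+2}+1<2^{p+4}$. Hence $g(1)<2^{2k+7}<C$.

Applying reversal once for each map shows that $g^*(x)\le M-v$ if and only if $x\le M-g(v)$, for all $x,v\ge1$. The choices $v=a+1$, $v=a$, and $v=1$ give
\begin{equation}\label{eq:thresholds}
\begin{gathered}
 g^*(x)<\mu\iff x\le M-\beta,\qquad g^*(x)\le\mu\iff x\le M-\alpha,\\
 x\le M-\alpha+1\implies g^*(x)<M.
\end{gathered}
\end{equation}

Now we describe the steps. Add $M-C$ and round by $M$. This replaces the last two digits by the single digit $c_k(y)+z+2$. Next add the positive constant $M-\alpha-\beta+k-2$. The last digit becomes
\[
 x=\begin{cases}M-\beta+z,&y=0,\\ M-\alpha+z,&y=1.\end{cases}
\]
Finally apply the maps of $g^*$. By~\eqref{eq:thresholds}, $\gamma=g^*(x)$ is below $M$ and compares with $\mu$ as claimed. All intermediate values are smaller than $\gamma$, so by locality the maps change only the last digit.
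\end{proof}

\subsection{Majority formulas to tree edge ranking}\label{sec:compile}

\begin{lemma}\label{lem:compile}
From a majority formula with no free variables, of size $L$ and depth at most $h$, where $h\ge1$, one can construct in logspace a tree $T$ and an integer $K$ such that $\er(T)\le K$ if and only if the formula has value $0$. The tree has $O(Lh)$ vertices and maximum degree $O(h)$.
\end{lemma}
\begin{proof}
We process the formula from left to right. Each variable in scope owns a digit $c_k(b)$ of the register, where $b$ is its value and $k$ is the number of its occurrences processed so far. Processing a subformula appends the digit $c_0(b')$, where $b'$ is its value. It also advances the counts $k$ of the variables that it reads, and it changes no other digit.

\paragraph{Constants and variables.}
For a constant $b$, multiply by $M$ and add $c_0(b)$.

For $\neg y$, first multiply by $M$. Let $c_k(b)$ be the digit of $y$, so $k\le15$, and let $p$ be the position in the register of bit $2k+5$ of this digit. Apply $f_{(3\cdot2^p+32)}$. By~\eqref{eq:digits} and reading, the digit of $y$ becomes $c_{k+1}(b)$ and the last digit becomes $32(1-b)+1$. Adding $C-1$ turns the last digit into $c_0(1-b)$.

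\paragraph{Majorities.}
Consider $\Maj(y:=\varphi_1;\varphi_2;\varphi_3)$, and let $b_i$ be the value of $\varphi_i$. Multiply by $M$ to append a zero digit. Process $\varphi_1$, and let $y$ own the resulting digit. Then process $\varphi_2$, apply Lemma~\ref{lem:add}, and process $\varphi_3$. The register now has the form
\[
 X_0M^3+V,\qquad V=\gamma M+c_0(b_3)<M^2 .
\]
Let $\theta=\mu M+C<M^2$. We have $V>\theta$ exactly when $\gamma>\mu$, or $\gamma=\mu$ and $b_3=1$. That is, $V>\theta$ exactly when the majority $b$ of $b_1,b_2,b_3$ is $1$. Adding $32M^2-\theta$ and rounding by $32M^2$ therefore gives $X_0M/32+2+b$. Multiply by $32$ and add $C-64$. The register becomes $X_0M+c_0(b)$, as required.

\paragraph{The tree.}
By induction on the depth, processing the formula needs at most $2h+1$ appended digits at any time. We start with $X=1$ at scale $42(2h+1)$, so the scale never becomes negative. We finish with $X=M+c_0(b)$ at scale $84h$, where $b$ is the value of the formula. Add $M-C$, and delete the top edge of the branch. The resulting tree has weight
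\[
 \w(T)=2^{84h}(2M+32b)-1 .
\]
For $K=84h+43$, this is below $2^K$ if and only if $b=0$.

There are $O(L)$ steps. Each attaches $O(h)$ leaves and $O(1)$ branches $B_q$ to a new path vertex, where $q$ has $O(h)$ bits, at most three of them nonzero. Lemma~\ref{lem:gadget} gives the bounds on size and degree. The steps do not depend on the values of subformulas. They depend only on digit positions and occurrence counts, which can be read off the syntax tree in logspace.
\end{proof}

\subsection{Circuits to majority formulas}\label{sec:formulas}

We represent each argument $x_i$ of a Boolean function by two free variables $x_i$ and $\bar x_i$, which are promised to have opposite values. A function $F$ has \emph{cost} $(L,h)$ if each of $F$ and $1-F$ is computed by a majority formula of size at most $L$ and depth at most $h$, in which every free variable occurs at most twice.

For the identity function we always use the formulas $\neg\bar x$ and $\neg x$. Both AND and OR are majorities with a constant third argument. Hence every function of at most two arguments has cost $(O(1),O(1))$, by its expansion into minterms.

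\begin{lemma}[Composition]\label{lem:compose}
Let $F$ be computed by an acyclic network of $N$ gates, each of which computes a function of cost $(L,h)$. Suppose that each gate has at most two outgoing wires, that the output gate has none, and that each argument of $F$ has one outgoing wire, which enters an identity gate. Then $F$ has cost $(7NL,\,h+2N)$.
\end{lemma}
\begin{proof}
Number the gates topologically, and introduce variables $y_i,\bar y_i$ for gate $i$. Let $\varphi_i$ and $\bar\varphi_i$ be the formulas for gate $i$ and its complement, written in the variables of its predecessors. Let $\psi_{N+1}=\neg\bar y_o$, where $o$ is the output gate, and define
\[
 \psi_i=\Maj\Bigl(y_i:=\varphi_i;\ \Maj\bigl(\bar y_i:=\bar\varphi_i;\ \psi_{i+1};\ \varphi_i\bigr);\ \bar\varphi_i\Bigr).
\]
In both majorities the first and third arguments have opposite values, so the result is the value of the second. Thus $\psi_1$ computes $F$. For $1-F$, use $\psi_{N+1}=\neg y_o$.

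The size is at most $N(4L+2)+1\le7NL$, and the depth is at most $h+2N$. Each wire leaving gate $i$ accounts for at most two occurrences of $y_i$ in each of four formulas. So $y_i$ occurs at most $16$ times, and the same holds for $\bar y_i$. An argument $x$ of $F$ appears only in the four formulas of its identity gate, which contain each of $x$ and $\bar x$ twice in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We find $L_j$ and $h_j$ such that, whenever $1\le s\le t^j$, each gate of a layer $a+s$ has cost $(L_j,h_j)$ as a function of layer $a$. We may take $L_0,h_0=O(1)$.

For $j\ge1$, divide the $s$ layers into at most $t$ blocks of at most $t^{j-1}$ layers. The $\ell$ outputs of a block have cost $(L_{j-1},h_{j-1})$ as functions of its $\ell$ inputs. We make each output a single gate of a network. Each input of a block passes through a chain of $\ell$ identity gates, of which the $i$-th also feeds the $i$-th output of the block. This network has at most $2t\ell^2$ gates and satisfies the conditions of Lemma~\ref{lem:compose}. Hence we may take
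\[
 L_j=14t\ell^2L_{j-1},\qquad h_j=h_{j-1}+4t\ell^2 .
\]

Take the formula for the complement of the circuit's output at $j=d$, and replace each negated free variable by its known value. Its size is $O((14t\ell^2)^d)$ and its depth is $O(dt\ell^2)$. Lemma~\ref{lem:compile} gives the required tree. A node of the formula is specified by $O(\log(t\ell))$ bits for each of the $d$ levels, so the construction uses space $O(d\log(t\ell))$. For the last assertion, take $t=\lceil m^{1/d}\rceil+1$.
\end{proof}

\subsection{Trees of polylogarithmic degree}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
Let $T$ have maximum degree $\Delta$. Giving the highest ranks to the edges at a centroid and recursing shows that $\er(T)=O(\Delta\log n)$. So all weights have $O(\Delta\log n)$ bits. Evaluate Proposition~\ref{prop:rec} by a depth-first traversal that visits a child with the largest subtree first; the navigation needs only logarithmic space. At any time, only $O(\log n)$ ancestors have finished children whose weights must be stored. Each merge takes time and space polynomial in $\Delta\log n$, for example by Lemma~\ref{lem:merge} below. Hence $\mathrm{ER}_k\in\SC$.

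Conversely, an $\SC$ computation on an input of length $s$ can be written in logspace as a layered circuit of width $\ell=\log^{O(1)}s$ and depth $m$, where $\ell\ge2$ and $s\le m\le s^{O(1)}$ (cf.~\cite{P79}). The layers store configurations. The input is wired into the gates, and the scanned symbol is found by comparing the head position with each position in turn. Apply Theorem~\ref{thm:linear} with $t=\ell$ and $d=\lceil\log_\ell m\rceil$. Since $(14\ell^3)^{d+1}\le\ell^{7(d+1)}\le(m\ell^2)^7$, this is a logspace reduction. The tree has at least one vertex per layer and maximum degree $O(\ell^3\log m)$, which is polylogarithmic in its size.
\end{proof}

\section{Additive gaps at the optimal diameter}

We now prove Theorem~\ref{thm:gap}. Let $Q$ and $K$ be given by Lemma~\ref{lem:ghy}. We speak of the \emph{yes-case} if $\GA(Q)<2^K$ and of the \emph{no-case} otherwise.

For $0\le a\le K$, let $Q_a$ consist of $Q$ and $a$ copies of $2^K$, and let $z_a=\GA(Q_a)$. In the yes-case, the copies can take positions $K,\ldots,K+a-1$. In the no-case, some member of $Q$ also needs a position at least $K$, so $a+1$ such positions are used. Therefore
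\begin{equation}\label{eq:za}
 z_a+1\le2^K2^a\ \text{ in the yes-case},\qquad z_a\ge2^{K+1}\bigl(2^a-\tfrac12\bigr)\ \text{ in the no-case}.
\end{equation}
For $j\ge1$, let $u_j=2^{jK}$ in the yes-case and $u_j=2^{j(K+1)}$ in the no-case. We say that a rooted tree $U$ \emph{encodes} the integer $q$ \emph{at level} $j$ if
\[
 \w(U)<u_jq\ \text{ in the yes-case},\qquad \w(U)\ge u_j\bigl(q-\tfrac12\bigr)\ \text{ in the no-case}.
\]

\begin{lemma}\label{lem:amplify}
For each fixed $j\ge1$ and all $0\le a\le K$, one can construct in $\NC^1$ a tree $G_j(a)$ that encodes $2^a$ at level $j$, has height at most $2j+1$, and has $O(m^{j+1})$ vertices.
\end{lemma}
\begin{proof}
Let $G_1(a)$ consist of the branches $B_q$, for $q\in Q_a$, at a common root. Its weight is $z_a$, so~\eqref{eq:za} and Lemma~\ref{lem:gadget} give the claim for $j=1$.

For the inductive step, put $u=u_j$. To \emph{hang} a tree from a vertex means to join its root to that vertex by a new edge. We use the following observation twice: for an integer $q\ge1$, an integer that is at least $u(q-\frac12)$ and does not contain the bit of value $u/2$ is at least $uq$.

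\paragraph{Encoding a requirement.}
Let $q=2^{a_1}+\cdots+2^{a_k}$ belong to $Q_a$, with $K\ge a_1>\cdots>a_k$. Form $U_q$ by hanging $G_j(a_1),\ldots,G_j(a_{k-1})$ from the root of $G_j(a_k)$. We claim that $U_q$ encodes $q$ at level $j$.

In the yes-case, give the new branches the shares $u2^{a_1},\ldots,u2^{a_{k-1}}$. The old branches fit in a total below $u2^{a_k}$, so $\w(U_q)<uq$.

In the no-case, take any allocation and combine the shares of the old branches into one. We obtain $k$ disjoint shares, the $i$-th being at least $u(2^{a_i}-\frac12)$. At most one contains the bit $u/2$. By the observation, their sum is at least $u(q-\frac12)$.

\paragraph{Encoding the instance.}
Form $G_{j+1}(a)$ by hanging the trees $U_q$, for $q\in Q_a$, from the root of $G_j(0)$.

In the yes-case, give the new branches an optimal allocation for $Q_a$ multiplied by $u$. The old branches fit in a total below $u$. By~\eqref{eq:za}, the weight is below $u(z_a+1)\le u_{j+1}2^a$.

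In the no-case, we use the exchange from the proof of~\cite[Lemma~4.12]{GHY26}. In any allocation, the old branches have total at least $u/2$, so one of them holds a bit of value at least $u/2$. If a new branch holds the bit $u/2$, then this old bit is higher, and we exchange the two. The total is unchanged, no new share decreases, and no new share now contains $u/2$. By the observation, the branch of $U_q$ holds at least $uq$. Dividing the new shares by $u$ and rounding down gives an allocation for $Q_a$. By~\eqref{eq:za}, the total is at least $uz_a\ge u_{j+1}(2^a-\frac12)$.

\medskip
The step adds two to the height. Since $Q_a$ has $O(m)$ nonzero bits in all, it multiplies the size by $O(m)$. The vertices of the copies can be numbered by prefix sums, so a constant number of steps can be carried out in $\NC^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $T=G_{r+1}(0)$ and $K'=(r+1)K$. The tree has $O(m^{r+2})$ vertices and height at most $2r+3$, hence diameter at most $4r+6$. In the yes-case $\w(T)<2^{K'}$, and in the no-case $\w(T)\ge2^{K'+r}$. Proposition~\ref{prop:rec} completes the proof.
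\end{proof}

\section{Parallel algorithms for every additive error}

We prove Theorem~\ref{thm:alg} in three parts. Section~\ref{sec:merge} computes an optimal allocation at one vertex. Section~\ref{sec:levels} applies this within a decomposition by subtree size, giving parts (a) and (b). Section~\ref{sec:small} proves part (c).

\subsection{Merging many branches}\label{sec:merge}

We use the greedy procedure of~\cite{TGS95,OP06,GHY26}, with some positions left unused. Sort $Q$ in nonincreasing order and fix a length $K$. The \emph{residual} of a requirement is its value minus what it has received, and the requirement is \emph{unmet} while this is positive. A binary string of length $K-e$ is \emph{executed} by reading its digits as positions $K-1,\ldots,e$. A digit $0$ skips its position. A digit $1$ gives its position to the unmet requirement of largest residual, if any, with ties going to the smallest index.

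The resulting \emph{state} consists of $e$ and the unmet requirements with their residuals. It is \emph{safe} if the $i$-th largest of these residuals is at most $2^{e-i}$ for every $i$. A safe state can be completed by giving position $e-i$ to the $i$-th largest residual.

\begin{lemma}\label{lem:greedy}
Let $\GA(Q)<2^K$, and let $W$ be its $K$-digit binary string. Executing $W$ meets every requirement, and every digit $0$ is executed from a safe state.
\end{lemma}
\begin{proof}
We show that at every moment the remaining $1$-bits of $W$ can be distributed so as to meet the residuals. Take such a distribution, in which all these bits go to unmet requirements. Suppose that it gives the highest bit to $j$, whereas the execution chooses $i$. Then the share of $j$ is larger than that of $i$, while the residual of $j$ is at most that of $i$. So the two shares can be exchanged. This preserves the invariant and proves the first claim.

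If a state with parameter $e$ is followed by a $0$, its residuals have an allocation within positions $0,\ldots,e-2$. The shares of the $i$ largest residuals have distinct leading positions, so one of these shares is below $2^{e-i}$. Hence so is the $i$-th largest residual.
\end{proof}

Following the terminology of~\cite{LY01,GHY26}, call a positive integer a \emph{segment} if its $1$-bits are consecutive. Powers of two are segments. The next lemma uses a state graph like that of~\cite[Lemma~5.3]{GHY26}, but visits only a polynomial part of it.

\begin{lemma}[Merging]\label{lem:merge}
Let $Q$ have at most $N$ requirements, each of at most $N$ bits, of which exactly $d$ are not segments. An optimal allocation can be computed in time $O((d+1)\log^2N)$ with work polynomial in $N$.
\end{lemma}
\begin{proof}
We have $\GA(Q)<2^{2N}$. Take $K=2N+1$, so that the optimal string $W$ begins with $0$. Call a string a \emph{run} if, during its execution, every $0$ is executed from a safe state, and every state with parameter $e$ has all its residuals below $2^e$. By Lemma~\ref{lem:greedy}, all prefixes of $W$ are runs.

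\paragraph{Counting states.}
After a run, an unmet requirement $q$ has received a multiple of $2^e$, so its residual is $q\bmod2^e$. Thus the state is determined by $e$ and the set of unmet requirements.

Suppose that a segment receives position $e$ and remains unmet. It has a $1$-bit at $e$ and another below $e$, hence one at $e-1$. Its residual is then at least $2^{e-1}$, so in any longer run it also receives position $e-1$. Consequently, a segment that has started receiving positions takes all of them until it is met. The segments are therefore met in sorted order, and the unmet ones form a suffix of their list. For a fixed set $A$ of unmet non-segments, there are thus at most $(K+1)(N+1)$ states.

\paragraph{Phases.}
For $k=0,\ldots,d$, we compute a set $\Pi_k$ of at most $K^2$ runs. Each begins with $0$ and has met exactly $k$ non-segments, and at least one is a prefix of $W$. Each run is stored with the recipients of its positions. We start with $\Pi_0=\{0\}$.

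In phase $k$, we treat all $\pi\in\Pi_k$ in parallel. Let $A$ be the set of unmet non-segments after $\pi$. Form an acyclic graph on the states described above whose set is $A$, or is $A$ with one element removed. From each state with set $A$, add an arc for each digit that legally extends a run to another of these states. The cost of the arc is the value of that digit in its position. Find cheapest paths from the state of $\pi$.

For $k<d$, the \emph{candidates} are the resulting extensions of the runs $\pi$ to the states with $k+1$ non-segments met. There are polynomially many. Every prefix of $W$ is the unique cheapest run reaching its state: substituting a cheaper one would give an allocation of smaller total, and strings of equal length and value coincide. Hence some candidate is a prefix of $W$. For $k=d$, the cheapest extension of any $\pi$ to the state with $e=0$ and no unmet requirement is $W$ itself, and we are done.

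\paragraph{Pruning.}
Write each candidate as $\sigma01^j$ with $j\ge0$. The state after $\sigma$ is safe, so the $K$-digit string $\sigma1\cdots1$ is at least $W$. Let $U$ be the smallest of these strings over all candidates. Let $\Pi_{k+1}$ consist of the distinct candidates whose $\sigma$ is a prefix of $U$. Such a candidate is determined by $|\sigma|$ and $j$, so $|\Pi_{k+1}|\le K^2$. If the candidate $\sigma01^j$ is a prefix of $W$, then
\[
 \sigma0\cdots0\ \le\ W\ \le\ U\ \le\ \sigma1\cdots1 .
\]
Hence $\sigma$ is a prefix of $U$, and this candidate is kept.

Each of the $d+1$ phases consists of sorting and shortest-path computations of polynomial size, and takes time $O(\log^2N)$.
\end{proof}

\subsection{Decomposition by subtree size}\label{sec:levels}

We combine Lemma~\ref{lem:merge} with the size thresholds and the rounding of~\cite[Section~5]{GHY26}, expressed in terms of weights.

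\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Assume $n\ge2$ and let $b=\lceil n^{1/(r+1)}\rceil$. The \emph{level} $\lambda(v)$ is the least $\lambda\ge0$ with $|T_v|\le b^{\lambda+1}$. It is at most $\min\{r,\log n\}$. Define from the leaves upward
\[
 s_v=\GA(q_c:c\text{ is a child of }v).
\]
Here $q_c=s_c+1$ if $\lambda(c)=\lambda(v)$, and otherwise $q_c$ is the least power of two that is at least $s_c+1$.

We claim that $s_v\le2^{\lambda(v)}\w(T_v)$. Inductively, $s_c+1\le2^{\lambda(c)}(\w(T_c)+1)$. Rounding costs a factor of at most two and occurs only when $\lambda(c)<\lambda(v)$. So $q_c\le2^{\lambda(v)}(\w(T_c)+1)$, and the claim follows from Proposition~\ref{prop:rec}. In particular, all numbers have $O(n)$ bits. Given optimal allocations at all vertices, Lemma~\ref{lem:cert} yields a ranking of visible weight at most $2^r\w(T)<2^{\er(T)+r}$. This ranking has additive error $r$.

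We compute the numbers $s_v$ one level at a time, treating the connected components of a level in parallel. A component has at most $b$ leaves. On level $0$ this is immediate. On level $\lambda\ge1$, its leaves have disjoint subtrees of size more than $b^\lambda$ inside a subtree of size at most $b^{\lambda+1}$.

Let $d_v$ count the children of $v$ within its component; all other children contribute powers of two. A component has at most $2b$ vertices with $d_v\ne1$, and their values $d_v$ sum to at most $2b$. By Lemma~\ref{lem:merge}, processing them one after another takes time $O(b\log^2n)$. The other vertices form at most $2b$ paths. Each path takes time $O(\log^2n)$, by applying Lemma~\ref{lem:path} to all of its initial parts in parallel. So a level takes time $O(b\log^2n)$. Finally, Lemma~\ref{lem:merge} supplies the allocations at all vertices in parallel, since $d_v\le b$.
\end{proof}

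\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Use $b=\lceil n^{1/(r+2)}\rceil$, and let $\lambda(v)$ be the least $\lambda\ge0$ with $|T_v|\le b^{\lambda+2}$. Only the treatment of level $0$ changes. We process it in at most $D+1$ stages, in decreasing order of depth.

At each vertex we apply the replacement rule of~\cite[Lemma~6.2]{GHY26}. Among the requirements with exactly $a$ binary digits, at most one can have a share below $2^a$, since such a share contains position $a-1$. By exchanging shares, we may assume that it is a designated smallest one. Raising the others to $2^a$ therefore leaves the optimum unchanged. This leaves at most one non-segment for each length $a$.

On level $0$ we have $q_c=\w(T_c)+1\le2^{|T_c|-1}$, so $q_c$ has at most $|T_c|$ digits. The sizes of the child subtrees sum to less than $b^2$, so only $O(b)$ different lengths occur. By Lemma~\ref{lem:merge}, each stage takes time $O(b\log^2n)$.
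\end{proof}

\subsection{Trees of small diameter}\label{sec:small}

\begin{lemma}[Rounding to a segment]\label{lem:segment}
Given any list $Q$ of encoding length $N$, one can compute in time $O(\log^2N)$, with polynomial work, a segment $\sigma\le2(\GA(Q)+1)$ and an allocation for $Q$ of total less than $\sigma$.
\end{lemma}
\begin{proof}
For the empty list take $\sigma=1$. Otherwise let $q_1\ge\cdots\ge q_d$ be the requirements, and put $w=\GA(Q)$. Let $K$ be the least integer such that $q_i<2^{K-i+1}$ for all $i$; then $K\ge d$. Let $k$ be the largest index with $q_k\ge2^{K-k}$, which exists by minimality. Each of $q_1,\ldots,q_k$ needs its own position at least $K-k$, so
\begin{equation}\label{eq:low}
 w\ge2^K-2^{K-k}\ge2^{K-1}.
\end{equation}

First give position $K-i$ to $q_i$ for each $i\le k$. If the resulting state, with $e=K-k$, is safe, complete it and return $\sigma=2^K$. This is correct by~\eqref{eq:low}.

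Otherwise start again. Give position $K-i+1$ to $q_i$ for $i\le k$, and position $K-i$ for $i>k$. By the choice of $K$ and $k$, this is an allocation. Its total is less than the segment $\sigma=2^{K+1}-2^{K-k}$, which we return.

Suppose that this $\sigma$ exceeds $2(w+1)$, that is, $w+1<2^K-2^{K-k-1}$. With~\eqref{eq:low}, this implies that $k<K$ and that the $K$-digit string of $w$ begins with $1^k0$. Its execution meets all requirements, so each of $q_1,\ldots,q_k$ receives exactly one of the first $k$ positions. By the greedy rule, $q_i$ receives position $K-i$. The next digit is $0$, so the resulting state is safe by Lemma~\ref{lem:greedy}. But then the first attempt would have succeeded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(c)]
We may assume $2\le n$ and $r\le n$. Choose a middle edge $uu'$ of a longest path, and root the tree at $u$. Since $D\le4r+5$, every vertex is within distance $2r+2$ of $\{u,u'\}$. Define its \emph{tier} to be $2r+2$ minus this distance.

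For each $v\ne u$, we compute a number $q_v$ and an allocation for the numbers $q_c$ of its children, of total less than $q_v$. We maintain that $q_v$ is a segment on odd tiers, and that
\[
 q_v\le2^j(\w(T_v)+1)\qquad\text{on tiers }2j+1\text{ and }2j+2 .
\]
Vertices of tier $0$ are leaves and get $q_v=1$. A vertex of tier $1$ with $a$ children gets $q_v=2^a$. On tier $2j+2$, all children have segments. We compute an optimal allocation by Lemma~\ref{lem:merge} with $d=0$, and let $q_v$ be its total plus one; this is at most $2^j\w(T_v)+1$. On tier $2j+3$, Lemma~\ref{lem:segment} gives a segment $q_v\le2(2^j\w(T_v)+1)$. Both steps preserve the invariant.

At the root, every child other than $u'$ has a segment. Lemma~\ref{lem:merge} with $d\le1$ gives an allocation of total at most $2^r\w(T)$. Lemma~\ref{lem:cert} then gives a ranking with additive error $r$. Each tier takes time $O(\log^2n)$.
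\end{proof}

\section{Matching the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithms are given by Theorem~\ref{thm:alg}, and the $\Pc$-hardness by Theorem~\ref{thm:gap}. It remains to prove the two conditional lower bounds. Let $\varepsilon>0$ be small.

Suppose that error $r$ is achievable on all trees in time $O(n^{1/(r+1)-\varepsilon})$. Given a layered circuit of width $\ell$ and depth $m$, apply Theorem~\ref{thm:linear} with a fixed $d\ge1/\varepsilon$. We obtain $T$ and $K$ with $|T|=O(m^{1+1/d}\ell^{2d+2})$. By Lemma~\ref{lem:product}, $\er(T^{\odot(r+1)})$ is at most $(r+1)K$ if the circuit outputs $1$, and at least $(r+1)K+r+1$ otherwise. The supposed algorithm distinguishes these cases in time
\[
 O(|T|^{1-\varepsilon})=O(m^{1-\varepsilon^2}\ell^{2d+2}).
\]
The construction takes polylogarithmic time, and all work is polynomial. This contradicts the hypothesis.

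Now suppose that error $r$ is achievable at diameter $4r+6$ in time $O(n^{1/(r+2)-\varepsilon})$. Convert the circuit to an \AM{} instance with $O(\ell m)$ nodes and apply Theorem~\ref{thm:gap}. The tree has $O((\ell m)^{r+2})$ vertices, so the circuit is evaluated in time $O((\ell m)^{1-\varepsilon})$. This again contradicts the hypothesis.
\end{proof}

The second argument does not use the width. It needs only the weaker assumption that general circuits cannot be evaluated with a polynomial speedup over their size.

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
For $r=\lfloor\varepsilon\log n/\log\log n\rfloor$ we have $n^{1/(r+1)}\le(\log n)^{1/\varepsilon}$, so Theorem~\ref{thm:alg}(a) is an $\NC$ algorithm.

For the second claim, we apply the product of~\cite{GHY26} with a growing number of factors. Consider a problem in $\Pc$ and an input of length $s$. Theorem~\ref{thm:gap} with $r=0$ reduces it to deciding $\er(T)\le K$ for a tree with $2\le|T|\le s^{O(1)}$. Fix $\zeta>0$, let $k=\lceil s^\zeta\rceil$, and let $n=|T|^k$. Then $k\le\log n=O(k\log s)$, so $\log n/\log\log n=O(k)$. For large $s$, the supposed algorithm has error less than $k$ on $T^{\odot k}$, and by Lemma~\ref{lem:product} it decides the instance.

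An $\NC$ algorithm can be simulated in space $\log^{O(1)}n$~\cite{B77}, and each bit of the description of $T^{\odot k}$ can be recomputed in space $O(\log n)$. The total space is $(s^\zeta\log s)^{O(1)}$, with an exponent independent of $\zeta$. Since $\zeta$ is arbitrary, the claim follows.
\end{proof}

\appendix
\section{Further related work}\label{sec:related}

\paragraph{Limits on polynomial speedup.}
Condon~\cite{C94} introduced strict $\Pc$-completeness to distinguish $\Pc$-complete problems by the speedup they allow. Reinhardt~\cite{R97} extended this to speedup over the best sequential algorithm. Theorem~\ref{thm:main} addresses the same kind of question. Its hypothesis concerns narrow circuits, however, and we do not claim completeness in either of their senses. Related sequentiality assumptions are used in time-release cryptography~\cite{RSW96,BGJ16,JMR20}.

\paragraph{Uncomputation.}
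The recursion in Section~\ref{sec:formulas} follows the pattern of Bennett's time--space trade-off for reversible computation~\cite{B89}. Carrying each value together with its complement is the double-rail technique of Goldschlager~\cite{G77}. In our setting, it is the monotonicity of critical weights that prevents erasure and makes recomputation useful.

\end{document}
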